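# Stress Memory and the Density Asymmetry in Shear Bands of Metallic Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shear bands in metallic glasses contain alternating dense and dilated segments, and the dilation is the stronger of the two. The existing description of this imbalance postulates a sinusoidal displacement and fits both its amplitude and a uniform dilatancy. Here we derive the density from force balance and plastic flow. Within standard elastoplasticity, we solve exactly for the density step between band and matrix, for any band shape, loading history and softening law. The step records the deviatoric stress normal to the band during its last slip, and it survives unloading. For Vitreloy 105 in uniaxial tension this gives a dilation of 0.27% without free volume or adjustable parameters, compared with a fitted value of 0.20%. For thin meandering bands we obtain the amplitude and phase of the oscillation and a threshold for purely dilated bands. We also prove that a convex free-volume law favors dilation at every amplitude, even for irregular bands. An exact equilibrium solution shows that a vortex–antivortex chain by itself gives no signal in the measurement.

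## I. INTRODUCTION

Metallic glasses combine high strength with an elastic limit of about 2%, but at room temperature they flow only inside shear bands some 10 nm wide [1,2]. The softening of these bands is commonly attributed to free volume [3], and their density is read as a measure of it. Electron microscopy has shown, however, that dilated segments alternate with segments denser than the matrix, and that the dilated ones dominate [4–6]. Simulations also find density variations along the band [7].

Hieronymus-Schmidt *et al.* described the oscillation by aligned Eshelby quadrupoles [6]. Rösner, Bera and Zaccone then addressed its asymmetry [8]. They inserted a sinusoidal displacement, motivated by a chain of topological charges, into a diagonal deformation gradient and obtained

$$
\frac{\Delta\rho}{\rho}=\frac{1}{\epsilon\,[1+C\cos(kz+\phi)]}-1 . \tag{1}
$$

The dilatancy $\epsilon$, the amplitude $C$ and the phase $\phi$ are fitted, and force balance between band and matrix is not imposed. More recent studies treat the local structure of bands [9], their defect chains [10] and the instability that creates them [11]. To our knowledge, none predicts $\epsilon$ or $C$.

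We derive both quantities, building on two earlier ideas. First, it is known in geomechanics that the stress inside a flowing layer readjusts, so that its pressure differs from that of the wall rock [12–14]. Second, Schmidt *et al.* [5] and Binkowski *et al.* [15] proposed qualitatively that slip over hills and valleys compresses and dilates a band. The corresponding stresses are known for wavy faults [16]. Our contribution is the history-dependent law for the density that remains after unloading, and the theory of the asymmetry that follows from it.

Section II A summarizes the published observations, and Sec. II B derives the density law. Section II C applies it to meandering bands, Sec. II D adds stress-dependent free volume, and Sec. II E examines topological charges. We discuss the results in Sec. III and conclude in Sec. IV.

## II. RESULTS

### A. Experimental Observations

Let $y$ be normal to the band, $z$ the slip direction and $x$ the direction of the electron beam. The experiments compare the dark-field intensity in the band with the average over two lines at $y=\pm\ell$ in the matrix [8]. We describe the result by the contrast

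$$
D=\ln\frac{\rho_m}{\rho_b},\qquad \frac{\Delta\rho}{\rho}=e^{-D}-1, \tag{2}
$$

where the labels $b$ and $m$ denote band and matrix. Dilation corresponds to $D>0$.

For Vitreloy 105, Ref. [8] finds $\epsilon=1.002$, $C=0.0038$ and a wavelength $\lambda=2\pi/k=422$ nm. The extremes of $\Delta\rho/\rho$ are then $-0.58\%$ and $+0.18\%$, a ratio of 3.2. With $\epsilon=1$ the ratio would be $(1-C)/(1+C)=0.99$. The entire asymmetry of Eq. (1) therefore comes from the fitted offset.

In Al$_{88}$Y$_7$Fe$_5$ the density change ranges from $-9\%$ to $+6\%$. Its sign switches at deflections of the band, which stay within $\pm5^\circ$, and no characteristic segment length is found [5]. In bent Vitreloy 105, surface offsets of 40 nm and 200 nm were reported for bands on the tensile and compressive sides, respectively [17].

### B. Continuum Mechanics

We use the usual rate form of elastoplasticity, which permits arbitrarily large plastic strain (see, e.g., Ref. [18]), and include inelastic volume changes:

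$$
\dot{\boldsymbol\sigma}-\boldsymbol\Omega\boldsymbol\sigma+\boldsymbol\sigma\boldsymbol\Omega
=K\,(\operatorname{tr}\mathbf d-\dot v-3\alpha\dot T)\,\mathbf 1+2\mu\,(\operatorname{dev}\mathbf d-\Lambda\,\mathbf s). \tag{3}
$$

Here $\mathbf d$ and $\boldsymbol\Omega$ are the symmetric and antisymmetric parts of the velocity gradient $\mathbf L$, and $\mathbf s=\operatorname{dev}\boldsymbol\sigma$. Tension is positive. The constants $K$, $\mu$ and $\alpha$ are the bulk modulus, shear modulus and thermal expansion coefficient. We write $M=K+4\mu/3$ and denote Poisson's ratio by $\nu$.

The structural dilation $v$ is the stress-free logarithmic volume change, which includes excess free volume. The plastic strain rate is $\Lambda\mathbf s$ with $\Lambda\ge0$. We leave the evolution of $v$ and $\Lambda$ arbitrary, so any rate dependence, softening or stick-slip motion is allowed. In the matrix, $v=\Lambda=0$.

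Consider one material element in the band and one in the matrix. They start in the same stress-free state and share the same temperature. Let $\mathbf n$ be the band normal and let $[\![\cdot]\!]$ denote the band value minus the matrix value. Force balance and compatibility require [19]

$$
[\![\boldsymbol\sigma]\!]\,\mathbf n=0,\qquad [\![\mathbf L]\!]=\mathbf j\otimes\mathbf n \tag{4}
$$

for some vector $\mathbf j$. These conditions hold at every point of a smooth, sharp material boundary, whatever its shape. For a flat band in quasistatic flow, they also hold between the matrix and any layer inside the band.

Mass conservation gives $\dot D=[\![\operatorname{tr}\mathbf d]\!]=\mathbf j\cdot\mathbf n$. A stretch along the band, which produces the oscillation in Eq. (1), is shared with the adjacent matrix and cancels in this relation.

The trace of Eq. (3) integrates to $[\![\operatorname{tr}\boldsymbol\sigma]\!]/3=K(D-v)$. Since $\sigma_{nn}$ is continuous, it follows that

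$$
s^b_{nn}=S-K(D-v),\qquad S\equiv\mathbf n\cdot\mathbf s^m\,\mathbf n . \tag{5}
$$

Next we take the jump of the $nn$ component of Eq. (3). Differentiating the first of Eqs. (4) gives

$$
\mathbf n\cdot[\![\dot{\boldsymbol\sigma}]\!]\mathbf n=-\dot{\mathbf n}\cdot[\![\boldsymbol\sigma]\!]\mathbf n=0 .
$$

With the traction $\mathbf t=\boldsymbol\sigma\mathbf n$, the rotation terms contribute $2\,\mathbf t\cdot[\![\boldsymbol\Omega]\!]\mathbf n=\mathbf t\cdot\mathbf j_\parallel\equiv\dot W$, where $\parallel$ denotes the part tangent to the band. On the right-hand side, $[\![\operatorname{dev}\mathbf d]\!]_{nn}=2\dot D/3$. Using Eq. (5), we obtain

$$
M\dot D=K\dot v+\dot W+2\mu\Lambda\,\{S-K(D-v)\}. \tag{6}
$$

This equation is linear in $D$, however nonlinear the rheology. Define the accumulated flow $\xi(t)=(2\mu K/M)\int_0^t\Lambda\,dt'$. Applying the integrating factor $e^{\xi}$ to $D-Kv/M$ gives the exact solution

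$$
\boxed{\,D(t)=\frac KM v(t)+\int_0^t e^{\xi(t')-\xi(t)}\left\{\left(\frac SK+\frac{4\mu}{3M}v\right)\dot\xi+\frac{\dot W}{M}\right\}dt'\,} \tag{7}
$$

To interpret it, we use the smallness of the elastic strains. The shear components of the jump of Eq. (3) give $\mathbf j_\parallel=2\Lambda\mathbf t_\parallel$, up to terms of order $\sigma/\mu$ times the deformation rates. With $\tau=|\mathbf t_\parallel|$, the plastic shear rate is $\dot\gamma=2\Lambda\tau$, and

$$
\frac{\dot W}{M}=\frac{\tau^2}{\mu K}\,\dot\xi,\qquad \dot\xi=\frac{\dot\gamma}{\gamma_*},\qquad \gamma_*=\frac{M\tau}{\mu K}.
$$

Set $F=S/K+4\mu v/(3M)+\tau^2/(\mu K)$, which vanishes at $t=0$. Integration by parts turns Eq. (7) into

$$
D=v+\frac SK+\frac{\tau^2}{\mu K}-\int_0^t e^{\xi(t')-\xi(t)}\,\dot F\,dt' . \tag{8}
$$

Earlier conditions are thus forgotten exponentially over a plastic shear $\gamma_*$. We use $K=113$ GPa [8] and the representative values $\mu=32$ GPa and $2\tau=1.85$ GPa. They give $\gamma_*=0.04$, which is only 0.4 nm of slip in a band 10 nm wide.

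When flow stops, $\Lambda=0$, and Eq. (6) shows that $D$ stays constant at fixed $v$. This holds for any subsequent elastic deformation, up to terms of third order in $\sigma/\mu$. A band that ended its motion with several $\gamma_*$ of steady flow therefore retains the density

$$
\boxed{\;\frac{\Delta\rho}{\rho}=\exp\left(-v-\frac SK-\frac{\tau^2}{\mu K}\right)-1\;} \tag{9}
$$

where *$S$ and $\tau$ are the stresses during the last slip*, although the load has since been removed. We call such a band mature. The $\tau^2$ term is of the same order as the anharmonic corrections omitted from Eq. (3), and we drop it in what follows. Equation (5) then gives $s^b_{nn}=0$, so the mean stress in a flowing mature band equals the normal stress $\sigma_n$ acting on it.

We now evaluate $S$ for a flat band. A uniaxial stress $\sigma_a$ at an angle $\Theta$ to the band plane gives $S=\sigma_a(\sin^2\Theta-1/3)$. In plane strain, $1/3$ is replaced by $(1+\nu)/3$. If a layer containing the band is heated by $\Delta T$, the matrix in that layer acquires two in-plane stresses $-6K\mu\alpha\Delta T/M$. These add $4K\mu\alpha\Delta T/M$ to $S$. The offset in Eq. (1) is therefore

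$$
\ln\epsilon=D_0=v+\frac{\sigma_a}{K}\left(\sin^2\Theta-\frac13\right)+\frac{4\mu}{M}\,\alpha\,\Delta T . \tag{10}
$$

Table I shows that the load term is as large as the whole measured offset.

**Table I.** Contributions to $D$ for a band at $45^\circ$, with $|\sigma_a|=1.85$ GPa, $\alpha=10^{-5}\,\mathrm{K}^{-1}$ and the moduli given above ($\nu=0.37$).

| Origin | Expression | Value |
|---|---|---|
| Uniaxial tension / compression | $\sigma_a/(6K)$ | $\pm0.27\%$ |
| Plane-strain tension / compression | $(1-2\nu)\sigma_a/(6K)$ | $\pm0.07\%$ |
| Heating by 100 K | $4\mu\alpha\Delta T/M$ | $+0.08\%$ |
| Stress rotation | $\tau^2/(\mu K)$ | $+0.02\%$ |
| Total offset fitted in Ref. [8] | $\ln\epsilon$ | $+0.20\%$ |

The effect persists if the band has its own moduli $K_b$, $\mu_b$ and $M_b$. At constant load, $s^b_{nn}$ relaxes to zero as before, so the band dilatation is $v+\sigma_n/K_b$. The in-plane strain that it shares with the matrix has the trace

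$$
e_\parallel=\frac{2(\sigma_n-S)}{3K}-\frac{S}{2\mu}.
$$

Isothermal unloading removes $\sigma_n$ and $e_\parallel$. By Hooke's law, this lowers the band dilatation by $(\sigma_n+2\mu_be_\parallel)/M_b$, leaving

$$
D_0=v+\frac{\mu_bM}{\mu M_b}\frac SK+\frac{4\mu_b}{3M_b}\left(\frac1{K_b}-\frac1K\right)\sigma_n . \tag{11}
$$

For example, a 30% reduction of the shear modulus at fixed $K$ changes 0.27% to 0.21%.

Equation (7) also limits the possible densification. Let $\sigma_{\max}$ be the largest von Mises stress carried by the adjacent matrix. Since $\mathbf s$ is traceless, $|S|\le2\sigma_{\max}/3$. The weight $e^{\xi(t')-\xi(t)}\dot\xi$ is nonnegative and integrates to at most one, and $\dot W=2\Lambda\tau^2\ge0$. Hence, if $v\ge0$ at all times,

$$
D\ \ge\ -\frac{2\sigma_{\max}}{3K} \tag{12}
$$

for every shape and history. The constant is optimal, since it is approached by a layer with $v=0$ that flows under sustained uniaxial compression along $\mathbf n$.

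### C. Meandering Shear Bands

Let a mature band of width $w$ initially follow the surface $y=h(x,z)$. We work to first order in $h$ and to leading order in $qw$, where $q$ is the wavenumber of the meander. We assume that the band shears parallel to its local plane, without migrating through the glass or being squeezed along its length. The remote stress has $\sigma^\infty_{yz}=\tau>0$ and $\sigma^\infty_{xy}=0$.

A slip $U$ moves the two walls by $\pm U/2$ along $z$. The gap $g$ that would open between rigid walls and the new mid-surface $\bar h$ are

$$
g=h(x,z-\tfrac U2)-h(x,z+\tfrac U2),\qquad
\bar h=\tfrac12\left\{h(x,z-\tfrac U2)+h(x,z+\tfrac U2)\right\}. \tag{13}
$$

The gap is closed by an additional normal traction $\tilde\sigma$, as on a wavy fault [16]. For a mode $\tilde\sigma=N\cos q\zeta$, where $\zeta$ runs along the wavevector, the plane-strain solution in the two half-spaces is

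$$
\sigma_{yy}=(1+q|y|)e^{-q|y|}\tilde\sigma,\qquad
\sigma_{\zeta\zeta}=(1-q|y|)e^{-q|y|}\tilde\sigma .
$$

Its mean stress is $\beta e^{-q|y|}\tilde\sigma$, with $\beta=2(1+\nu)/3$. Integrating $2\mu\varepsilon_{yy}=(1-\nu)\sigma_{yy}-\nu\sigma_{\zeta\zeta}$ shows that the walls approach each other by $\tilde\sigma/(\mu'q)$, with $\mu'=\mu/[2(1-\nu)]$.

There is also an additional shear traction, which depends on the rheology. We do not need it. By mirror symmetry it opens no gap, and its mean stress is odd in $y$ and cancels between the two reference lines.

The band absorbs $wv$ of the gap. Its elastic compliance is smaller than that of the walls by a factor of order $qw$. Writing $|\nabla|$ for multiplication by $q$ in Fourier space, we have

$$
\tilde\sigma=\mu'\,|\nabla|\,(g-wv). \tag{14}
$$

Resolving the remote stress on the tilted band gives the total normal stress

$$
\sigma_n=\sigma^\infty_{yy}-2\tau\,\partial_z\bar h+\tilde\sigma . \tag{15}
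$$

The band dilatation is $v+\sigma_n/K$. Subtracting the average dilatation at $y=\pm\ell$, we arrive at

$$
D=v+\frac1K\left\{s^\infty_{yy}-2\tau\,\partial_z\bar h+\left(1-\beta e^{-\ell|\nabla|}\right)\tilde\sigma\right\}. \tag{16}
$$

Removing the remote load adds a uniform stress and leaves $D$ unchanged. Equation (16) thus converts a measured band shape, periodic or not, into a density profile.

For uniform $v$ and $h=a\sin kz$, we have $g=-2a\sin(kU/2)\cos kz$ and $\partial_z\bar h=ak\cos(kU/2)\cos kz$. Therefore

$$
\frac{\Delta\rho}{\rho}=e^{-D_0+C\cos kz}-1,\qquad
C=\frac{2ak}{K}\left\{\tau\cos\frac{kU}{2}+\mu'\left(1-\beta e^{-k\ell}\right)\sin\frac{kU}{2}\right\}. \tag{17}
$$

To first order in $C$ this is Eq. (1), with its parameters now determined. The phase is set by the slope of the band. For $U<\lambda/2$, the segments that obstruct slip are the denser ones.

When $D_0>0$, the ratio of peak dilation to peak densification is

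$$
R=\frac{|C|+D_0}{|C|-D_0}\qquad\text{for } |C|>D_0 . \tag{18}
$$

For $|C|\le D_0$, densification disappears altogether.

### D. Stress-Dependent Free Volume

The structural dilation may itself respond to the oscillating stress. We let it relax over a slip $U_0\gg w\gamma_*$, in analogy with the porosity of a fault [20]:

$$
U_0\,\partial_Uv=V(\sigma_n)-v,\qquad v|_{U=0}=0 . \tag{19}
$$

Here $\sigma_n$ is given by Eqs. (14) and (15), so the equation is nonlinear and nonlocal. We assume only that the steady-state dilation $V$ is nondecreasing and convex. For example, dilute defects with positive formation volumes $\omega_i$ have populations proportional to $e^{\omega_i\sigma_n/k_BT}$, and any mixture of them has this property.

We take $h$ smooth and periodic on a cell of arbitrary size, and consider smooth solutions with the same periodicity. Let $v_\pm$ and $\sigma_\pm$ belong to the shapes $\pm h$. Let $v_0$ and $\sigma_0=\sigma^\infty_{yy}$ belong to the flat band under the same load. Define

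$$
\psi=\tfrac12(v_++v_-)-v_0 .
$$

Since $g$ and $\bar h$ are linear in $h$, we have $(\sigma_++\sigma_-)/2=\sigma_0-\mu'w|\nabla|\psi$. Equation (19) then gives

$$
U_0\,\partial_U\psi=Q+\left\{V(\sigma_0-\mu'w|\nabla|\psi)-V(\sigma_0)\right\}-\psi, \tag{20}
$$

where, by convexity,

$$
Q=\frac{V(\sigma_+)+V(\sigma_-)}2-V\!\left(\frac{\sigma_++\sigma_-}2\right)\ge0 .
$$

We apply the standard maximum principle for $|\nabla|$. The representation

$$
|\nabla|\psi(\mathbf r)=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{\psi(\mathbf r)-\psi(\mathbf r')}{|\mathbf r-\mathbf r'|^3}\,d^2r'
$$

shows that $|\nabla|\psi\le0$ at a spatial minimum, with equality only if $\psi$ is constant.

Suppose that $\psi$ had a negative minimum over the cell and a slip interval $[0,U]$. Since $\psi$ vanishes initially, this minimum would occur at positive slip, where $\partial_U\psi\le0$. But there the first two terms on the right of Eq. (20) are nonnegative and the last is positive. This contradiction proves $\psi\ge0$. The same argument, applied to the difference of two solutions with the same $h$, proves uniqueness.

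The inequality is strict if $V$ is strictly convex, and hence strictly increasing, and the normal stress is not uniform. Indeed, a zero of $\psi$ at positive slip is a minimum, so every term on the right of Eq. (20) must vanish there. This requires $|\nabla|\psi=0$, and hence $\psi=0$ on the whole cell at that slip. Then $Q=0$ everywhere, which forces $\sigma_+=\sigma_-=\sigma_0$.

In Eq. (16), the contribution of $wv$ through $\tilde\sigma$ is of order $qw$ relative to $v$. To leading order, $D-v-s^\infty_{yy}/K$ is therefore linear in $h$. Hence, at every point and for every slip at which the band is mature,

$$
D[h]+D[-h]\ \ge\ 2D_0 . \tag{21}
$$

For a sinusoidal band, $-h$ is $h$ shifted by half a wavelength. Evaluating Eq. (21) at the minimum of $D$, and averaging it over a period, gives

$$
D_{\max}+D_{\min}\ge2D_0,\qquad \langle D\rangle\ge D_0 . \tag{22}
$$

For an irregular band, suppose only that the shapes $h$ and $-h$ are equally probable. By Eq. (21), $D[h]\le D_0-c$ implies $D[-h]\ge D_0+c$. Thus

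$$
\mathrm{Prob}(D\ge D_0+c)\ \ge\ \mathrm{Prob}(D\le D_0-c)\qquad\text{for every }c>0 . \tag{23}
$$

Whenever $D_0\ge0$, dilation beyond any given level is at least as frequent as densification beyond that level. For strictly convex $V$, a meandering band is asymmetric even when the flat band has no dilatancy at all.

### E. Role of Topological Charges

We finally ask whether a vortex–antivortex chain is enough to produce a contrast. Consider a flat band in a linear elastic solid with the prescribed plastic shear

$$
\gamma=2\varepsilon^p_{yz}=\Gamma(y)\,(U+U_1\cos kz),\qquad 0<U_1\ll U .
$$

The profile $\Gamma\ge0$ is smooth, even and normalized, with $\Gamma(0)>0$, and its width is arbitrary. This is a continuum version of a row of aligned quadrupoles [21].

With $\theta=\nabla\cdot\mathbf u$, equilibrium requires

$$
\mu\nabla^2\mathbf u+(M-\mu)\nabla\theta=\mu\,(\partial_z\gamma\,\mathbf e_y+\partial_y\gamma\,\mathbf e_z). \tag{24}
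$$

Its divergence is $M\nabla^2\theta=2\mu\,\partial_y\partial_z\gamma$. We solve this equation and then the $y$ component of Eq. (24), using the Green function $-e^{-k|y|}/(2k)$. With $\eta=y-y'$, the result is

$$
\theta=-\frac{\mu}{M}\,kU_1\sin kz\int\operatorname{sgn}(\eta)\,e^{-k|\eta|}\,\Gamma(y')\,dy', \tag{25}
$$

$$
u_y=\frac{U_1}{2}\sin kz\int\left\{\frac\mu M+\left(1-\frac\mu M\right)k|\eta|\right\}e^{-k|\eta|}\,\Gamma(y')\,dy' . \tag{26}
$$

The component $u_z$ is odd in $y$, with $\partial_yu_z=U\Gamma(0)+O(U_1)>0$ on the axis. Since the integral in Eq. (26) is positive, the zeros of $\mathbf u$ on the axis lie at integer values of $kz/\pi$. The winding number of each zero is the sign of the Jacobian $-\partial_zu_y\,\partial_yu_z$, which is the sign of $-\cos kz$. We thus obtain an alternating chain with antivortices at the slip maxima and vortices between them, consistent with the arrangement found in simulations [22,23].

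However, the dilatation (25) is odd in $y$. It vanishes at the band center, in the average across the band, and in the average over $y=\pm\ell$. This chain therefore gives exactly zero contrast, for any width and spacing. Its signature is an alternating strain of opposite sign on the two sides of the band, of the kind seen in strain maps [24].

## III. DISCUSSION

Equation (10) changes the meaning of the offset $\epsilon$. Consider a band at $45^\circ$ in tension. The matrix carries $\sigma_{yy}=\sigma_{zz}=\sigma_a/2$ and $\sigma_{xx}=0$. Flow equalizes the three normal stresses in the band, so $\sigma_{xx}$ rises to $\sigma_a/2$. This extra stress remains after unloading and dilates the band elastically. Reading the mean density as free volume can therefore be wrong by as much as the signal itself. If the band of Ref. [8] formed in uniaxial tension, its offset requires no excess free volume. If it formed in uniaxial compression without heating, then $v\approx0.47\%$, more than twice the fitted dilatancy.

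The predicted oscillation also has the observed order of magnitude. With $\lambda=422$ nm, $U=40$ nm and an assumed $\ell=20$ nm, Eq. (17) gives $C=0.058\,ak$. The fitted amplitude then corresponds to a maximum deflection of about $4^\circ$. For $D_0=0.27\%$, bands that deflect by less than about $3^\circ$ would show dilation only. Reference [8] reports neither the stress state nor the shape of its band, so these figures check magnitudes and do not constitute a test.

The much larger amplitude in Al$_{88}$Y$_7$Fe$_5$ was related in Ref. [8] to its lower bulk modulus. By Eq. (12), a 6% densification with $v\ge0$ would require $\sigma_{\max}\approx0.09K$, whereas typical strengths are near $0.02K$. Those segments must involve structural compaction or a change of composition, as the original analysis suggested [4,5].

Strain relief in thin foils [25] was also proposed as a reason for missing oscillations [8]. Elastic relief cannot remove the density step at the edge of a sharp band, because that step is frozen. It can change the profile on either side of the step. Our values for the band center therefore assume a foil much thicker than $w$, and the dependence on $\ell$ in Eq. (16) refers to the uncut sample.

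The theory can be tested in two direct ways. First, bands formed in uniaxial tension and compression should differ in $D_0$ by $|\sigma_a|/(3K)\approx0.5\%$, in addition to any difference in $v$ or heating. Simulations can isolate this term through the residual pressure in the band. Dilation has been reported on both sides of a bent ribbon [9], but a wide ribbon is close to plane strain, where the load term is four times smaller. Second, the density along a band should follow its measured shape according to Eq. (16).

Several limitations remain. We assume an elastic matrix and a plastic strain rate parallel to the stress deviator. The first assumption is demanding in the example above, where $\tilde\sigma$ reaches about 1 GPa. Reverse slip during unloading would overwrite the stress record, as Eq. (7) describes. Sections II C and II D apply to thin bands of small slope, and the convexity of $V$ is a hypothesis about the material. Finally, we do not predict the magnitude of $v$ or the band shape, which sets the wavelength.

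## IV. CONCLUSIONS

We have solved for the density step between a shear band and its matrix for arbitrary shape, loading history and softening law. A mature band retains its structural dilation plus the normal deviatoric stress of its last slip divided by the bulk modulus. For a thin sinusoidal band, this recovers the profile of Ref. [8] and expresses its offset, amplitude and phase through the load, slip, geometry and structural dilation. The same framework gives a threshold for purely dilated bands, an optimal bound on densification, and an inequality that extends the asymmetry to irregular bands. A chain of topological charges can accompany the slip, but does not by itself produce the measured contrast.
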